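\documentclass{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\arity}{ar}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}

\begin{document}
\title[Pasting invertible cells by reduction to the strict case]{Pasting invertible cells in a weak $\omega$-category by reduction to the strict case}
\author{Claude}
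\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fujii, Hoshino and Maehara that, in a Batanin--Leinster weak $\omega$-category, every globular pasting of coinductively invertible cells is invertible. The cancellation of a pasting against its inverse is carried out in a free strict $\omega$-category, where it is an instance of associativity and interchange, and is then lifted using the contraction.
\end{abstract}

\maketitle

\section{Introduction}
In a strict higher category, composites of invertible cells are invertible for two familiar reasons. A vertical composite $u\ast v$ is cancelled by $\bar v\ast\bar u$ because of associativity, and a horizontal composite $u\ast_k v$ is cancelled by $\bar u\ast_k\bar v$ because of the interchange law
\[
(u\ast_k v)\ast(\bar u\ast_k\bar v)=(u\ast\bar u)\ast_k(v\ast\bar v).
\]
Since every pasting is built from identities and binary composites, there are no other cases to consider.

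In a weak $\omega$-category $X$ in the sense of Batanin and Leinster \cite{Batanin,Leinster}, these laws hold only up to higher cells, and a general pasting operation is not an iterated binary composite. Nevertheless, Fujii, Hoshino and Maehara \cite[Theorem~3.3.7]{FHM} proved that any composite of an $n$-dimensional pasting diagram in $X$ is (weakly) invertible as soon as the $n$-cells of the diagram are. In this paper, we show that the strict calculation suffices to prove their theorem in full (Theorem~\ref{thm:main}).

The pasting diagrams in $X$ are the cells of a \emph{strict} $\omega$-category $TX$, so it is natural to try to calculate there. The obstacle is that $TX$ is free, and hence does not record that $u$ and $\bar u$ cancel each other in $X$. We restore this information as a preorder on the $n$-cells of $TX$ which is compatible with all compositions, and show that each inequality in $TX$ is witnessed by an $(n+1)$-cell of $X$ (Proposition~\ref{prop:transfer}). Both the construction and its verification are independent of the shapes of the diagrams. In particular, we never need a combinatorial description of pasting schemes or of their boundaries.

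\subsection*{Related work}
We know of two earlier proofs of the theorem. The original one \cite{FHM} encodes pasting diagrams as tables, writes down the reversed diagram, and argues by induction on the number of $n$-cells. Each step deletes one inverse pair from the table by means of a rebracketing, a whiskering, a separately proved unit law and a second rebracketing. The proof of Benjamin and Markakis \cite{BM} uses the inductive syntax of computads together with five constructions on it (opposites, suspension, functorialisation, chain reduction and telescopes). It also yields an algorithm computing the witnesses of invertibility, which we do not attempt to provide. Related statements are due to clingman \cite{clingman}, for a non-algebraic variant of the definition (see the account in \cite{FHM}), and to Rice \cite{Rice}, for binary composites in a setting where invertible associators, unitors and interchangers are among the axioms.

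Several parts of our argument are borrowed. The final coinduction, applied to the closure of the invertible cells under pasting, is that of \cite{FHM}; the same device is used in \cite{BM} and, for diagrammatic sets, in \cite[Section~5.3]{Hadzihasanovic}. Coherence cells and inverses are obtained by lifting along a contractible map in \cite[Section~3.2]{FHM}. The strict calculation is standard (cf.~\cite[Proposition~4.4]{LMW}). What we believe to be new is Proposition~\ref{prop:transfer}, which replaces the combinatorial part of both earlier proofs. No result of the papers just cited is used below.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects what we need from the definitions of strict and weak $\omega$-category. Section~\ref{sec:main} contains the definition of invertibility, the passage from $TX$ to $X$, and the proof of the theorem.

\section{Strict and weak \texorpdfstring{$\omega$}{omega}-categories}\label{sec:prelim}
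This section fixes notation; our reference is \cite{Leinster}. We write $X_n$ for the set of $n$-cells of a globular set $X$, and $u\colon x\to y$ for an $n$-cell with source $x\in X_{n-1}$ and target $y\in X_{n-1}$. Two $n$-cells are \emph{parallel} if $n=0$ or they have the same source and the same target.

\subsection{The monad \texorpdfstring{$T$}{T} for strict \texorpdfstring{$\omega$}{omega}-categories}
Let $TX$ be the free strict $\omega$-category on a globular set $X$. We write $[x]$ for the generator corresponding to a cell $x$, and $\ast_k$ for composition along $k$-cells in diagrammatic order. For $n$-cells, $\ast_{n-1}$ is abbreviated to $\ast$.

An $n$-cell of $TX$ is a \emph{pasting diagram}: it consists of a shape $\kk\in(T1)_n$ and a globular map $\widehat{\kk}\to X$, where $\widehat{\kk}$ is a globular set determined by $\kk$ with no cells above dimension $n$. On maps, $T$ acts by postcomposition \cite[Section~8.1 and Proposition~F.2.3]{Leinster}. Given a set $S$ of cells of $X$, we call an $n$-cell of $TX$ \emph{$S$-labelled} if its map $\widehat{\kk}\to X$ sends all $n$-cells into $S$. Nothing is required of the cells of lower dimension.

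\begin{proposition}\label{prop:generation}
For $n\geq 1$, the $S$-labelled $n$-cells form the smallest subset of $(TX)_n$ which contains the identities and the generators $[u]$ with $u\in S\cap X_n$, and is closed under $\ast_k$ for all $k<n$.
\end{proposition}
\begin{proof}
Let $X'\subseteq X$ consist of the cells of dimension $<n$ and the $n$-cells in $S$. The strict $\omega$-subcategory $TX'\subseteq TX$ contains all cells of dimension $<n$, and its $n$-cells are the $S$-labelled ones. Hence these have the stated closure properties. If $A\subseteq(TX)_n$ also has them, then the cells of dimension $<n$, the cells in $A$, and their iterated identities form a strict $\omega$-subcategory of $TX$. It contains the generators of $TX'$, and therefore all of $TX'$.
\end{proof}

\subsection{The monad \texorpdfstring{$L$}{L} for weak \texorpdfstring{$\omega$}{omega}-categories}
Leinster's monad $L$ on globular sets, whose unit we denote by $\eta$, is the initial one equipped with a cartesian monad morphism $\arity\colon L\to T$ and a contraction on $\arity\colon L1\to T1$ \cite[Sections~9.1 and 9.2]{Leinster}. To say that $\arity$ is cartesian is to say that $LX=L1\times_{T1}TX$, naturally in $X$. Thus a cell $c$ of $LX$ is a pasting diagram $\arity c$ together with a way of composing it; we call $c$ a \emph{lift} of $\arity c$. We use the following two properties.
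\begin{itemize}
\item[(L)] If $a$ and $b$ are parallel cells of $LX$, then each cell $\uu\colon\arity a\to\arity b$ of $TX$ has a specified lift $\kappa(a,b,\uu)\colon a\to b$, natural in the globular set $X$.
\item[(D)] If a globular map is bijective in dimensions $\leq m$, then so are its images under $T$ and $L$.
\end{itemize}
For $X=1$, (L) is the definition of a contraction, and the general case is obtained by pulling back. Property (D) holds for $T$ by the description of its cells, and hence for $L$ by the pullback formula.

A \emph{weak $\omega$-category} is an $L$-algebra $(X,\xi\colon LX\to X)$, and a \emph{strict $\omega$-functor} is a morphism of $L$-algebras. Strict $\omega$-categories are regarded as weak ones by restriction along $\arity$. Both $\xi\colon LX\to X$ and $\arity\colon LX\to TX$ are then strict $\omega$-functors, with $\xi\eta x=x$ and $\arity\eta x=[x]$.

\begin{definition}
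For a cell $x$ and for cells $u\colon x\to y$ and $v\colon y\to z$ of a weak $\omega$-category $(X,\xi)$, put
\[
\id(x)=\xi\kappa\bigl(\eta x,\eta x,\id([x])\bigr)\colon x\to x
\qquad\text{and}\qquad
u\ast v=\xi\kappa\bigl(\eta x,\eta z,[u]\ast[v]\bigr)\colon x\to z.
\]
\end{definition}
These are the operations of \cite[Definition~2.5.2]{FHM}. Strict $\omega$-functors preserve them since $\kappa$ is natural, and in a strict $\omega$-category they are the usual ones since $\arity\kappa(a,b,\uu)=\uu$.

\section{The main theorem}\label{sec:main}
Throughout this section, $(X,\xi)$ is a weak $\omega$-category.

\subsection{Invertible cells and closed sets}
Given a set $S$ of cells of $X$ and $u,v\in X_n$, write $u\leq_S v$ if $S$ contains an $(n+1)$-cell $u\to v$.

\begin{definition}[\cite{Cheng,LMW,FHM}]
Let $\Phi(S)$ be the set of cells $u\colon x\to y$ of positive dimension for which there is a cell $\bar u\colon y\to x$ with
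\[
u\ast\bar u\leq_S\id(x)\qquad\text{and}\qquad\bar u\ast u\leq_S\id(y).
\]
The set $I$ of \emph{invertible} cells is the greatest fixed point of the monotone map $\Phi$.
\end{definition}
Thus $\Phi(I)=I$, and $S\subseteq\Phi(S)$ implies $S\subseteq I$ \cite{Tarski}.

\begin{definition}
A set $S$ of cells of $X$ is \emph{closed} if $\xi c\in S$ whenever $n\geq 1$, $c\in(LX)_n$, and $\arity c$ is $S$-labelled.
\end{definition}

Our goal is to show that $I$ is closed.

\subsection{Coherence and transfer}
In this subsection, we fix a closed set $S$ and write $\leq$ for $\leq_S$.

\begin{proposition}[Coherence]\label{prop:coherence}
The relation $\leq$ is transitive. If $c$ and $c'$ are parallel cells of $LX$ with $\arity c=\arity c'$, then $\xi c\leq\xi c'$.
\end{proposition}
\begin{proof}
If $p\colon u\to v$ and $q\colon v\to w$ are in $S$, then so is $p\ast q$, as $[p]\ast[q]$ is $S$-labelled. For the second claim, use (L) to lift $\id(\arity c)$ to a cell $c\to c'$. Identities are $S$-labelled, so $\xi$ sends this cell into $S$.
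\end{proof}

Coherence turns equalities of pasting diagrams into cells of $S$. We next extend it so that, in comparing two diagrams, we may also use relations that hold in $X$, such as $u\ast\bar u\leq\id(x)$. The method is to make the two sides of each relation into generating $n$-cells, and the relation itself into a generating $(n+1)$-cell. All ways of applying relations inside a larger diagram are then supplied by $T$.

\begin{proposition}[Transfer]\label{prop:transfer}
For each $n\geq1$, there is a preorder $\preceq$ on $(TX)_n$, relating only parallel cells, with the following properties.
\begin{enumerate}
\item The composition $\ast_k$ is monotone in both variables, for each $k<n$.
\item If $c,c'\colon\eta x\to\eta y$ are $n$-cells of $LX$ with $\xi c\leq\xi c'$, then $\arity c\preceq\arity c'$.
\item If $c,c'\colon a\to b$ are $n$-cells of $LX$ with $\arity c\preceq\arity c'$, then $\xi c\leq\xi c'$.
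\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y\subseteq LX$ be the globular subset consisting of the cells $\eta x$ of dimension $<n$ and all $n$-cells of the form $c\colon\eta x\to\eta y$. Form a globular set $Z\supseteq Y$ by adding an $(n+1)$-cell $c\to c'$ for each parallel pair $c,c'\in Y_n$ and each $p\colon\xi c\to\xi c'$ in $S$. Sending this new cell to $p$ extends $\xi|_Y$ to a globular map $e\colon Z\to X$. By (D), in dimensions $\leq n$ we may identify $LZ$ with $LY$ and $TZ$ with $TY$. Consider the strict $\omega$-functors
\[
\begin{tikzcd}[column sep=large]
LZ \arrow[d,"\arity"'] \arrow[rrr,bend left=20,"h"] & LY \arrow[l] \arrow[r,"f"'] \arrow[d,"\arity"'] & LX \arrow[r,"\xi"'] \arrow[d,"\arity"] & X\\
TZ & TY \arrow[l] \arrow[r,"g"'] & TX &
\end{tikzcd}
\]
where $f$ extends the inclusion $Y\subseteq LX$, $g$ extends $\arity|_Y$, and $h=\xi\circ Le$. The diagram commutes, since it does so on the generators of $LY$. We note two facts.
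\begin{itemize}
\item[(a)] \emph{$h$ sends every $(n+1)$-cell into $S$.} Indeed, for $w\in(LZ)_{n+1}$, the diagram $\arity(Le(w))=Te(\arity w)$ is $S$-labelled because $e(Z_{n+1})\subseteq S$.
\item[(b)] \emph{$f$ and $g$ are bijective in dimensions $<n$ and surjective in dimension $n$.} Indeed, let $i\colon X_{\leq n}\to X$ be the inclusion of the cells of dimension $\leq n$, and let $j\colon X_{\leq n}\to Y$ be the restriction of $\eta$. Then $f\circ Lj=Li$ and $g\circ Tj=Ti$. Since $i$ is bijective in dimensions $\leq n$ and $j$ in dimensions $<n$, the claim follows from (D).
\end{itemize}

For $\uu,\uu'\in(TX)_n$, write $\uu\Rightarrow\uu'$ if there is an $(n+1)$-cell $\zz\colon\yy\to\yy'$ of $TZ$ with $g\yy=\uu$ and $g\yy'=\uu'$. Such $\uu$ and $\uu'$ are parallel. The relation $\Rightarrow$ is reflexive, because $g$ is surjective on $n$-cells and $\zz$ may be an identity. Let $\preceq$ be its transitive closure.

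(1) Suppose that $\zz_1$ and $\zz_2$ witness $\uu_1\Rightarrow\uu_1'$ and $\uu_2\Rightarrow\uu_2'$, and that $\uu_1\ast_k\uu_2$ is defined. As $g$ is injective on $k$-cells, $\zz_1\ast_k\zz_2$ is defined too, and it witnesses $\uu_1\ast_k\uu_2\Rightarrow\uu_1'\ast_k\uu_2'$. Since $\Rightarrow$ is reflexive, this passes to $\preceq$ one variable at a time.

(2) By construction, $Z$ has a cell $z\colon c\to c'$, and $[z]$ witnesses $\arity c\Rightarrow\arity c'$.

(3) Every term in a $\Rightarrow$-chain from $\arity c$ to $\arity c'$ has a lift $a\to b$ by (L). As $\leq$ is transitive, we may therefore assume that $\arity c\Rightarrow\arity c'$, with witness $\zz\colon\yy\to\yy'$. By (b), $a$ and $b$ have unique preimages $a_0$ and $b_0$ under $f$, these are parallel, and $\yy,\yy'\colon\arity a_0\to\arity b_0$. Use (L) to lift $\yy$ and $\yy'$ to cells $d,d'\colon a_0\to b_0$ of $LY$, and then to lift $\zz$ to a cell $d\to d'$ of $LZ$. By (a), we have $hd\leq hd'$. Now $fd\colon a\to b$ is a lift of $g\yy=\arity c$, and $fd'\colon a\to b$ is a lift of $\arity c'$. Hence Proposition~\ref{prop:coherence} gives
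\[
\xi c\;\leq\;\xi fd\;=\;hd\;\leq\;hd'\;=\;\xi fd'\;\leq\;\xi c'.\qedhere
\]
\end{proof}

\subsection{Closure under pasting}

\begin{theorem}[{\cite[Theorem~3.3.7]{FHM}}]\label{thm:main}
In any weak $\omega$-category $(X,\xi)$, the set $I$ is closed. That is, if $n\geq1$, $c\in(LX)_n$, and every $n$-cell of $X$ occurring in the pasting diagram $\arity c$ is invertible, then $\xi c$ is invertible.
\end{theorem}

In the notation of \cite{FHM}, we have $c=(\phi,\uu)$ with $\uu=\arity c$, the hypothesis is $\mathrm{fdl}(\uu)\subseteq I$, and the theorem reads $\operatorname{pst}(I)\subseteq I$. The case $n=0$, which is formally allowed there, is vacuous: a $0$-dimensional diagram is a single $0$-cell, and $I$ contains none.

\begin{proof}
It suffices to show that \emph{if $S$ is closed, then so is $\Phi(S)$}. Indeed, the intersection $J$ of all closed sets containing $I$ is closed. Then $\Phi(J)$ is closed and contains $\Phi(I)=I$, so $J\subseteq\Phi(J)$. Hence $J\subseteq I$, that is, $I=J$.

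So let $S$ be closed, let $n\geq 1$, and take $\preceq$ as in Proposition~\ref{prop:transfer}. By a \emph{reverse} of an $n$-cell $\uu\colon\xx\to\yy$ of $TX$ we mean a cell $\bar\uu\colon\yy\to\xx$ such that
\[
\uu\ast\bar\uu\preceq\id(\xx)\qquad\text{and}\qquad\bar\uu\ast\uu\preceq\id(\yy).
\]
We check, using Proposition~\ref{prop:generation}, that every $\Phi(S)$-labelled $n$-cell has a reverse. In each case we verify the first inequality; the second is symmetric.
\begin{itemize}
\item An identity is its own reverse.
\item Let $u\colon x\to y$ be an $n$-cell in $\Phi(S)$, with $\bar u$ as in the definition of $\Phi$. Proposition~\ref{prop:transfer}(2), applied to $\eta u\ast\eta\bar u$ and $\id(\eta x)$, gives $[u]\ast[\bar u]\preceq\id([x])$. So $[\bar u]$ is a reverse of $[u]$.
\item Let $\uu$ and $\vv$ have reverses $\bar\uu$ and $\bar\vv$, and let $\uu\ast_k\vv$ be defined. By Proposition~\ref{prop:transfer}(1) and the strict axioms,
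\begin{align*}
(\uu\ast\vv)\ast(\bar\vv\ast\bar\uu)&=\uu\ast(\vv\ast\bar\vv)\ast\bar\uu\preceq\uu\ast\bar\uu\preceq\id &&\text{if $k=n-1$,}\\
(\uu\ast_k\vv)\ast(\bar\uu\ast_k\bar\vv)&=(\uu\ast\bar\uu)\ast_k(\vv\ast\bar\vv)\preceq\id\ast_k\id=\id &&\text{if $k<n-1$.}
\end{align*}
(In the second line, $\bar\uu\ast_k\bar\vv$ is defined because a reverse has the same $k$-dimensional source and target as the original cell.) So $\uu\ast_k\vv$ has a reverse.
\end{itemize}

Finally, let $c\colon a\to b$ be an $n$-cell of $LX$ such that $\arity c$ is $\Phi(S)$-labelled. Use (L) to lift a reverse of $\arity c$ to a cell $\bar c\colon b\to a$. The cells $c\ast\bar c$ and $\id(a)$ are parallel, and $\arity(c\ast\bar c)\preceq\arity(\id(a))$. By Proposition~\ref{prop:transfer}(3),
\[
\xi c\ast\xi\bar c=\xi(c\ast\bar c)\leq_S\xi(\id(a))=\id(\xi a).
\]
Likewise $\xi\bar c\ast\xi c\leq_S\id(\xi b)$. Therefore $\xi c\in\Phi(S)$.
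\end{proof}

The invertibility of coherence cells, which is an ingredient of the proof in \cite{FHM}, is here a consequence of the theorem. As usual, write $\sim$ for $\leq_I$.

\begin{corollary}[{Cf.~\cite[Proposition~3.2.5 and Corollary~3.3.15]{FHM}}]
The relation $\sim$ is reflexive, symmetric and transitive, and any two parallel lifts $c,c'$ of the same pasting diagram satisfy $\xi c\sim\xi c'$.
\end{corollary}
\begin{proof}
The definition of $\Phi$ is symmetric in $u$ and $\bar u$, and $\Phi(I)=I$, so $\sim$ is symmetric. The rest is Proposition~\ref{prop:coherence} for $S=I$, with $c=c'=\eta u$ for reflexivity.
\end{proof}

\begin{remark}
The initiality of $L$ played no role. The proof therefore applies unchanged to algebras for any globular operad with contraction.
\end{remark}

\end{document}
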